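\documentclass[aps,preprint,showkeys]{revtex4}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\pf}{\noindent{\it Proof. }}
\newcommand{\epf}{\hfill$\Box$\medskip}
\newcommand{\re}{{\rm Re}\,}
\newcommand{\im}{{\rm Im}\,}
\newcommand{\bu}{{\bf u}}

\begin{document}
\title{Intrinsic localized modes for DNLS equation with competing nonlinearities: the branches that reach the continuum limit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider intrinsic localized modes (ILMs) of the DNLS equation with competing powers $p<q$, coupling $\alpha$ and balance parameter $\gamma$. For three pairs $(p,q)$, Alfimov, Korchagin and Abdullaev found numerically that exactly two branches of ILMs extend to $\alpha=\infty$. They conjectured that infinitely many families of nonsymmetric ILMs connect these branches. We prove both statements for all integers $2\le p<q$ and all $\gamma>0$ for which the continuum soliton exists. We also list all single-humped ILMs with large $\alpha$. They form a ladder with two symmetric rails and exponentially thin nonsymmetric rungs, whose positions are given by an explicit asymptotic formula. The proof rests on integer invariants of the branches and on an asymptotic formula for the exponentially small, oscillating Peierls--Nabarro force, with a constant that is proved to be positive. For the quadratic-cubic model we prove further that both branches start at the anticontinuum limit, and that their codes change infinitely many times as $\gamma$ approaches its critical value.
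\end{abstract}
\keywords{Discrete Nonlinear Schr\"odinger Equation, intrinsic localized modes, continuum limit, transparent points}
\maketitle

\section{Introduction}

The subject of this paper is the lattice equation
\begin{gather}
i\frac{du_n}{dt}+\alpha\Delta u_n+f(u_n)=0,\qquad f(u)=-u+|u|^{p-1}u-\gamma|u|^{q-1}u,\label{main}
\end{gather}
where $\Delta u_n=u_{n+1}-2u_n+u_{n-1}$, $\alpha,\gamma>0$, and $2\le p<q$ are integers. It is known as the {\it $p:q$-model}. The $3:5$-model arises in nonlinear optics \cite{CTCM}. The $2:3$- and $3:4$-models describe condensates with quantum fluctuations in optical lattices (see \cite{AKA} and references therein).

Alfimov, Korchagin and Abdullaev \cite{AKA} continued intrinsic localized modes (ILMs) of these three models numerically from the anticontinuum limit (ACL), $\alpha=0$. They called a branch that extends to $\alpha=\infty$ an {\it $\infty$-branch}, and reported the following.
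\begin{itemize}
\item[(A)] Up to symmetries, there are exactly two $\infty$-branches.
\item[(B)] These are connected by families of nonsymmetric ILMs without ACL counterpart. The number of such families was conjectured to be infinite.
\item[(C)] As $\gamma$ grows, the $\infty$-branches switch to longer and longer ACL configurations.
\end{itemize}
The analogue of (A) for the cubic equation was observed in \cite{ABK}. Rigorous results on existence and stability near the ACL are given in \cite{AKP}. Nonsymmetric connections were computed in \cite{TD,CP}, and for wide modes they were derived in \cite{BS} from hypotheses on fronts.

Statements (A) and (B) are delicate because, for large $\alpha$, the force that pins a mode to the lattice is exponentially small (see \cite{JW} for an upper bound in the cubic case). It was recognized in \cite{GLT,GSi} that such quantities may oscillate when the continuum solution has four nearest complex singularities. Formal and numerical predictions of the resulting ``transparent points'' were made for the saturable lattice \cite{AKLP} and the $3:5$-model \cite{AT}. The rigorous splitting formulas for the standard map \cite{G} and its generalizations \cite{BGM} concern a nearest singularity on the imaginary axis, which is not our situation. The effect of four singularities was proved for a fourth-order differential equation in \cite{BGP}.

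Here we prove (A) and (B) for all $p,q$ and all $\gamma$ for which the continuum soliton exists, and we locate all the connections with large $\alpha$ (Theorems \ref{T1} and \ref{T2}). In an explicit range of $\gamma$ we prove that the two branches start at the ACL. For the $2:3$-model this range is the full one, and we prove that the switching in (C) occurs infinitely often (Theorem \ref{T3}).

Some of our tools are borrowed. Intersection numbers are classical invariants for twist maps, see \cite{GVV}. The inner equation near a singularity goes back to Lazutkin, see \cite{G}. Positivity of its Borel transform was used for the H\'enon map in \cite{GSa}. Instead of comparing stable and unstable manifolds, we modify the lattice symbol at high frequencies. This lets us treat all four singularities at once.

Section \ref{S2} collects basic properties of ILMs, and Sect.~\ref{S3} introduces branches and their invariants. The theorems are stated and proved in Sect.~\ref{S4} and discussed in Sect.~\ref{S5}. The appendices contain the asymptotic analysis. No numerical computation is used.

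\section{Stationary states}\label{S2}

An ILM is a nonzero real solution $\bu=\{u_n\}$ of
\begin{gather}
\alpha\Delta u_n+f(u_n)=0,\qquad u_n\to0\quad(n\to\pm\infty).\label{stat}
\end{gather}
Complex solutions are real up to a constant phase \cite{AKA}. Put
\begin{gather*}
P(u)=1-b_1u^{p-1}+b_2u^{q-1},\qquad b_1=\frac2{p+1},\quad b_2=\frac{2\gamma}{q+1}.
\end{gather*}
This polynomial has two simple positive roots $r_1<r_2$ exactly when
\begin{gather}
0<\gamma<\gamma^*=\frac{(p-1)(q+1)}{(p+1)(q-1)}\left(\frac{2(q-p)}{(p+1)(q-1)}\right)^{\frac{q-p}{p-1}}.\label{range}
\end{gather}
We assume (\ref{range}) unless stated otherwise. The letters $C,c$ denote positive constants that may depend on $p,q,\gamma$.

For $\gamma\le\gamma^*$ the function $f$ has two simple positive zeros $a<A$ and is positive between them. Fix $\delta\in(0,a/2)$ such that $f'<0$ on $[-\delta,\delta]$. We use three elementary facts.

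(P1) Every ILM satisfies $a\le\max|u_n|<A$. Indeed, $f(u_n)\ge0$ at a positive maximum, and the value $A$ would propagate to all sites.

(P2) Let $\alpha\Delta w_n+c_nw_n=0$ and $w\not\equiv0$. If $w_n=0$, then $w_{n-1}=-w_{n+1}\ne0$. If $c_n<0$ for $n\ge N$ and $w_n\to0$ as $n\to+\infty$, then by the maximum principle $w_n$ keeps a strict sign and $|w_n|$ strictly decreases for $n\ge N$.

(P3) If an ILM satisfies $|u_n|\le a/2$ for $n\ge N$, then $|u_n|\le (a/2)e^{-c(n-N)/\sqrt{1+\alpha}}$ there. This follows by comparison, since $f(u)/u\le-c$ for $|u|\le a/2$.

Facts (P2) and (P3) hold equally for left tails.

\subsection{Anticontinuum limit}

At $\alpha=0$ any finitely supported sequence $\bu^0$ with entries $0,\pm a,\pm A$ solves (\ref{stat}). By the implicit function theorem it has a locally unique continuation in $(\alpha,\gamma)$, with $\bu=\bu^0+O(\alpha)$ \cite{MA}. We call $\bu^0$ the {\it code} of this continuation. We omit the outer zeros and write, for instance, $(aA^ma)$ for $(a,A,\ldots,A,a)$ with $m$ entries $A$.

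\subsection{Continuum limit}

Let $U$ be the positive even decaying solution of $U''+f(U)=0$. It satisfies $U'^2=U^2P(U)$ and $U(0)=r_1>a$. Define
\begin{gather}
\beta=\frac2{q-1},\qquad \tau=\int_{r_1}^{r_2}\frac{du}{u\sqrt{-P(u)}},\qquad \ell=\int_{r_2}^\infty\frac{du}{u\sqrt{P(u)}},\label{const}
\end{gather}
and define $C_0>0$ by $\gamma C_0^{q-1}=\beta(\beta+1)$. The next lemma is proved in Appendix \ref{AA}.

\begin{lemma}\label{L1}
The function $U$ continues analytically to the strip $|\im x|\le\tau$, except for the points $x_\pm=\pm\ell+i\tau$ and their conjugates. It is $O(e^{-|\re x|})$ at infinity. Near $x_\pm$, the function $1/U$ is a convergent power series in $(\pm(x_\pm-x))^{\beta}$, and
\begin{gather*}
U(x)\sim C_0\,(\pm(x_\pm-x))^{-\beta}.
\end{gather*}
The powers are positive on the segment between $x_-$ and $x_+$.
\end{lemma}

We need one more fact.

(P4) Take a sequence of ILMs with $\alpha\to\infty$ and place them on grids of step $h$, where $h\sqrt\alpha\to1$. Put $x=0$ at the first site with $|u_n|\ge a/2$. The modes and their second difference quotients are bounded, so $|u_{n+1}-u_n|\le Ch$. A subsequence converges locally uniformly, with first difference quotients, to a bounded solution $W$ of $W''+f(W)=0$. We have $|W(0)|=a/2$, and $W(-\infty)=0$ by (P3). Hence $\pm W$ is a translate of $U$.

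For $\gamma=\gamma^*$ the limit in (P4) is a kink with $|W(+\infty)|=A$. For $\gamma>\gamma^*$ there is no such bounded $W$, so there are no ILMs with large $\alpha$.

\section{Branches of the ILMs and their invariants}\label{S3}

\subsection{Definitions}

Let $\mathcal M$ be the set of pairs $(\alpha,\bu)$, where $\alpha>0$ and $\bu$ is an ILM, with the supremum norm on $\bu$. Let $\mathcal M_k$ be the subset where $u_{k-n}=u_n$ for all $n$. Its modes are {\it on-site} for even $k$ and {\it inter-site} for odd $k$. We call all other modes {\it nonsymmetric}.

A {\it branch} is a connected component of some $\mathcal M_k$, or of the set of nonsymmetric modes. Thus a branch is followed through folds, and a nonsymmetric branch ends where it meets a symmetric one. An {\it $\infty$-branch} is a branch on which $\alpha$ is unbounded. No connection to the ACL is assumed.

\subsection{Restrictions for connected sets of ILMs}

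Let $z_0$ be the number of sign changes of $u_n$. For $k\ge1$, let $z_k^\pm$ be the number of sign changes of $u_{n+k}\pm u_n$. An ILM is {\it single-humped} if it is positive and $z_1^-=1$. We write $\|v\|^2=h\sum|v_n|^2$.

\begin{lemma}\label{L2}
The numbers $z_0$ and $z_k^\pm$ are finite and locally constant in $(\alpha,\gamma,\bu)$.
\end{lemma}

\pf Each of these sequences $w$ is nonzero and decays. Since $f$ is odd, it solves $\alpha\Delta w_n+c_nw_n=0$, where $c_n$ is a divided difference of $f$. There is $N$, common to all nearby modes, such that $c_n<0$ for $|n|\ge N$. By (P2) there are no zeros or sign changes in the tails. A zero in between has neighbours of opposite signs, so a small perturbation does not change the count. \epf

\begin{lemma}\label{L3}
Fix $k\ge1$. For positive ILMs with $z_k^-=1$, as $\alpha\to\infty$ and $h\sqrt\alpha\to1$,
\begin{gather*}
\inf_s\|\bu-U(h(\cdot-s))\|\to0.
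\end{gather*}
\end{lemma}

\pf By (P4) the modes converge locally to a translate of $U$. So $u_{n+k}-u_n$ changes sign near the maximum of this translate, and it is nonpositive from there on. Hence $u_n\le a/2$ outside a bounded interval of $x$, and (P3) controls the tails. \epf

\begin{lemma}\label{L4}
If $\alpha$ is unbounded on a connected set $\mathcal C\subset\mathcal M$, then $z_0=0$ on $\mathcal C$, and $z_k^-=1$ on $\mathcal C$ for some $k$.
\end{lemma}

\pf All the numbers are constant on $\mathcal C$. Fix one mode of $\mathcal C$, and choose $z_0+1$ sites $n_i$ at which its signs alternate. For large $k$, the sequence $w_n=u_{n+k}+u_n$ has the sign of $u_{n_i}$ both at $n_i$ and at $n_i-k$. Thus $z_k^+\ge2z_0$.

Keep this $k$ and take a mode of $\mathcal C$ with large $\alpha$. In each maximal run of sites where $w$ has one strict sign, choose a site where $|w_n|$ is largest. There $c_n\ge0$, so $\max(|u_n|,|u_{n+k}|)>\delta$. Since $|u_{n+k}-u_n|\le Ckh<\delta$, the entry $u_n$ has the sign of $w_n$. Thus $z_k^+\le z_0$, and therefore $z_0=0$.

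Return to the fixed mode, which we may take positive. It is strictly increasing for $n\le-N$ and strictly decreasing for $n\ge N$, for some $N$. For large $k$, the difference $u_{n+k}-u_n$ is positive for $n\le N-k$, negative for $n\ge-N$, and decreasing in between. So $z_k^-=1$. \epf

\section{The results}\label{S4}

\subsection{The Peierls--Nabarro force}

Near the continuum limit, Eq.~(\ref{stat}) reduces to one equation for the position $s$ of the mode. The following proposition is proved in Appendix \ref{AB}. From now on $t$ is a parameter, not time.

\begin{proposition}\label{P}
Fix $T>0$ and put $\sqrt\alpha=h^{-1}+t$. For small $h>0$ there are a sequence $\bu(s,t)$ and a scalar $\Lambda(s,t)$, holomorphic for $|\im s|\le1$, $|t|\le T$ and real for real arguments, with the following properties.

(a) We have $u_n(s+1,t)=u_{n-1}(s,t)$ and $u_n(-s,t)=u_{-n}(s,t)$. For real $t$, different real $s$ give different sequences.

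(b) If $s,t$ are real and $\Lambda(s,t)=0$, then $\bu(s,t)$ is a single-humped ILM. Conversely, there is $\varepsilon>0$, independent of $h$, such that every positive ILM with $\inf_{s_0}\|\bu-U(h(\cdot-s_0))\|<\varepsilon$ arises in this way. Its position $s$ depends continuously on $(t,\bu)$.

(c) For real $t$ and $s=0,1/2$, the linearization of (\ref{stat}) at $\bu(s,t)$ has no nonzero decaying solution with the symmetry of $\bu(s,t)$.

(d) There is a constant $\Theta>0$ such that, as $h\to0$,
\begin{gather}
\Lambda=\Theta\,\alpha^{\beta+1}e^{-2\pi\tau\sqrt\alpha}\,\sin(2\pi s)\left[\cos(2\pi\ell\sqrt\alpha-\pi\beta)+\epsilon_1(t)+\epsilon_2(s,t)\right].\label{force}
\end{gather}
The errors are holomorphic, and $\epsilon_1=o(1)$, $\epsilon_2=O(e^{-c/h})$ uniformly.
\end{proposition}

\subsection{The ladder of ILMs without ACL counterpart}

\begin{theorem}\label{T1}
Let $2\le p<q$ and $0<\gamma<\gamma^*$. There are $\alpha_*$ and $j_*$ such that, up to shifts and reflections, the single-humped ILMs with $\alpha\ge\alpha_*$ are exactly the following.

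(i) For each $\alpha$, one on-site and one inter-site mode. They form two analytic curves, the rails.

(ii) For each integer $j\ge j_*$, an analytic arc $(\alpha_j(s),\bu^j(s))$, $0<s<1/2$, of nonsymmetric modes, the $j$-th rung. It joins the on-site rail at $s=0$ and the inter-site rail at $s=1/2$ in pitchfork bifurcations.

As $j\to\infty$, uniformly in $s$,
\begin{gather}
\sqrt{\alpha_j(s)}=\frac1{2\ell}\left(j+\frac12+\frac2{q-1}\right)+o(1),\qquad \alpha_j(s)-\alpha_j(0)=O(e^{-cj}).\label{rungs}
\end{gather}
Each rung is a whole branch, so it has no ACL counterpart.
\end{theorem}

\pf Use Proposition \ref{P} with $h^{-1}=h_j^{-1}=(j+1/2+\beta)/(2\ell)$ and $T=3/(8\ell)$. The windows $|\sqrt\alpha-h_j^{-1}|\le T$ overlap and cover all large $\alpha$. By Lemma \ref{L3} and (b), single-humped ILMs in a window correspond to real zeros of $\Lambda$. By (a), $\bu(s,t)$ has the symmetry of $\mathcal M_k$ exactly when $s=k/2$.

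The factor $\sin2\pi s$ gives exactly one mode of each class $\mathcal M_k$ for each $\alpha$. By uniqueness, the curves from neighbouring windows agree. This proves (i).

The cosine in (\ref{force}) equals $\pm\sin2\pi\ell t$, whose only zero in $|t|\le T$ is $t=0$. By Rouch\'e's theorem, for each $s$ the bracket has exactly one zero $t_j(s)$, which is simple and $o(1)$. By uniqueness, $t_j$ is real for real $s$, even and $1$-periodic, and by simplicity it is analytic. Near $t=0$ the $t$-derivative of the bracket is bounded away from zero, so $t_j(s)-t_j(0)=O(e^{-cj})$. This gives (ii) and (\ref{rungs}), with $\sqrt{\alpha_*}=h_{j_*}^{-1}-1/(4\ell)$ and $j_*$ large.

By Lemma \ref{L2}, the branch containing a rung consists of single-humped modes. So it cannot reach $\sqrt\alpha=h_j^{-1}\pm1/(4\ell)$. On it $s$ is continuous and avoids $0$ and $1/2$. Hence the branch equals the rung. \epf

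The Jacobian of (\ref{stat}) is singular at the ends of each rung, so these are transparent points in the sense of \cite{AKLP}. For the $2:3$-model $\ell={\rm artanh}\sqrt{\gamma/\gamma^*}$, and for the $3:5$-model $\ell=\frac12{\rm artanh}\sqrt{\gamma/\gamma^*}$.

\subsection{The number of $\infty$-branches}

\begin{theorem}\label{T2}
Let $2\le p<q$ and $0<\gamma<\gamma^*$.

(i) Up to shifts and sign there are exactly two $\infty$-branches. One contains the on-site rail, and the other contains the inter-site rail.

(ii) Up to sign, every connected subset of $\mathcal M$ with unbounded $\alpha$ consists of single-humped modes.

(iii) A code that is connected in $\mathcal M$ to arbitrarily large $\alpha$, through any bifurcations, is up to sign one of
\begin{gather*}
(a),\quad(aa),\quad(A^m),\quad(aA^m),\quad(A^ma),\quad(aA^ma),\qquad m\ge1.
\end{gather*}
\end{theorem}

\pf By Lemmas \ref{L4} and \ref{L3} and Proposition \ref{P}(b), the modes of such a subset with large $\alpha$ are single-humped up to sign. Lemma \ref{L2} then gives (ii).

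An $\infty$-branch contains modes with every large $\alpha$, including values between the rungs. By (ii) and Theorem \ref{T1}, such a mode lies on a rail, up to shift and sign. So the branch is symmetric and contains that rail. Conversely, each rail lies in an $\infty$-branch. This proves (i).

A code that is a limit of single-humped modes has the form $(a^iA^ma^j)$. At a site with $u_n^0=a$, Eq.~(\ref{stat}) gives
\begin{gather*}
u_n=a-\alpha\,\Delta u^0_n/f'(a)+O(\alpha^2),\qquad f'(a)>0.
\end{gather*}
Suppose $m\ge1$ and $i\ge2$. Then $u_n>a$ at the first site of the block $a^i$ and $u_n<a$ at its last site, so the mode has two humps. The case $j\ge2$ is the same. If $m=0$ and the length is at least three, both end entries exceed the interior ones, which again gives two humps. This proves (iii). \epf

\subsection{The codes of $\infty$-branches when $\gamma$ varies}

\begin{theorem}\label{T3}
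(i) If $0<\gamma<\gamma^*$ and $A>2a$, then each $\infty$-branch extends to the ACL, and it meets the ACL at finitely many codes.

(ii) In the $2:3$-model this holds for all $0<\gamma<\gamma^*$. As $\gamma\uparrow\gamma^*$, the least length of these codes tends to infinity. In particular, the codes of both $\infty$-branches change infinitely many times.
\end{theorem}

Solving $f(a)=f(2a)=0$ shows what the condition $A>2a$ means. For the $2:3$-model it is $\gamma<2/9=\gamma^*$. For the $3:4$-model it is $\gamma<6/(7\sqrt7)$, whereas $\gamma^*=5/(6\sqrt6)$. For the $3:5$-model it is $\gamma<4/25$, whereas $\gamma^*=3/16$.

\medskip
\pf We use twice the standard fact that a compact component of a locally compact metric space has arbitrarily small compact open neighbourhoods.

{\it 1. A front for comparison.} Put $\psi(y)=f(a+y)+f(a-y)$ for $0\le y\le a$. The coefficients of this polynomial have the signs of $f''(a),f^{(4)}(a),\ldots$. These signs change at most once, from plus to minus, because $\binom pk/\binom qk$ decreases with $k$. If $A>2a$, then $\psi(a)=f(2a)>0$. Hence $f''(a)>0$, and $\psi>0$ on $(0,a]$ by Descartes' rule. In the $2:3$-model at $\gamma=\gamma^*$ we have instead $A=2a$, $f''(a)=0$ and $\psi\equiv0$. In both cases $G(y)=-f(a-y)$ is strictly concave on $[0,a]$ and vanishes at both ends.

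Consider the problem
\begin{gather*}
\alpha\Delta y_n+G(y_n)=0,\quad 0<y_n\le a\quad(n\ge1),\qquad y_0=0.
\end{gather*}
The constant $a$ is a supersolution. For large $N$, a small multiple of $\sin(\pi n/N)$, extended by zero for $n>N$, is a subsolution. So monotone iteration gives a solution. Every solution is concave, hence increases to $a$.

The solution is unique. Otherwise we may order two solutions so that $\vartheta=\inf_{n\ge1} y_n/\tilde y_n<1$. The infimum is positive and attained. At that site
\begin{gather*}
0\le\alpha\Delta(y-\vartheta\tilde y)_n=\vartheta G(\tilde y_n)-G(\vartheta\tilde y_n)<0,
\end{gather*}
which is absurd. Being concave, $y$ is a subsolution for smaller $\alpha$. So $y_n$ is nonincreasing in $\alpha$, and by uniqueness it is continuous in $\alpha$.

Put $K_n=a+{\rm sgn}(n)\,y_{|n|}$. Then $\alpha\Delta K_n+f(K_n)$ equals $0$ for $n\le0$ and $\psi(y_n)$ for $n>0$.

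{\it 2. A barrier.} Let $A>2a$. Let $\mathcal C$ be the positive $\infty$-branch in $\mathcal M_0$ or $\mathcal M_1$, and let $\mathcal C_*=\mathcal C\cap\{\alpha\le\alpha_*\}$. Put $v_n=K_{L-|n|}$. For large $L$ and all $\alpha\le\alpha_*$ we have $\alpha\Delta v_n+f(v_n)\ge0$, with strict inequality at $n=0$ since $f(2a)>0$. Take $L$ also so large that the only mode of $\mathcal C$ at $\alpha_*$ has $u_L<a=v_L$. Choose $N$ such that $v_n\le\delta$ for $|n|\ge N$ and $\alpha\le\alpha_*$.

If a positive ILM satisfies $u_n\ge v_n$ for $|n|\le N$, then this holds everywhere. Indeed, at a negative minimum of $u-v$ we would have $\alpha\Delta(u-v)+f(u)-f(v)>0$. The inequality is then strict, since equality would spread from one site to all sites. Hence the set of modes in $\mathcal C_*$ with $u\ge v$ is open and closed in $\mathcal C$. It is therefore empty.

{\it 3. Compactness.} We claim that the modes of $\mathcal C_*$ decay uniformly. Otherwise a sequence of them converges pointwise to a solution, with some $\alpha\in[0,\alpha_*]$, that is nonincreasing for $n\ge0$ and tends to $a$ or $A$.

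If it tends to $A$, it equals $A$ identically. Since $v\le2a<A$, this contradicts step 2.

If it tends to $a$, the modes have arbitrarily long runs of entries near $a$ in $n\ge1$. On such a run, $d_n=u_n-u_{n+1}>0$ solves $\alpha\Delta d_n+c_nd_n=0$ with $c_n\ge f'(a)/2$. Summing against a half-wave of the sine of length $M$ gives $f'(a)/2\le4\alpha_*\sin^2(\pi/2M)$. This is false for large $M$.

So $\mathcal C_*$ has compact closure in $[0,\alpha_*]\times c_0$, where $c_0$ is the space of decaying sequences.

{\it 4. Reaching the ACL.} Suppose $\alpha$ is bounded away from zero on $\mathcal C_*$. Then $\mathcal C_*$ is compact. Take $N$ so large that all its modes are small for $n\le-N$. By the unstable manifold theorem, small left tails are parametrized by $\zeta=u_{-N}$, with $C^1$ dependence on $(\alpha,\zeta)$. The symmetric ILMs with such tails are the zeros of $H(\alpha,\zeta)=u_1-u_{-1}$ in the on-site case, and of $H=u_1-u_0$ in the inter-site case.

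Thus $\mathcal C_*$ is a compact component of the zero set in $\{\alpha\le\alpha_*\}$. It has one point at $\alpha_*$, where $\partial_\zeta H\ne0$ by Proposition \ref{P}(c). Enclose it in a small relatively open set with no zeros on its boundary. The degree of $H(\alpha,\cdot)$ on the sections of this set is independent of $\alpha$. It is $\pm1$ at $\alpha_*$ and $0$ where the section is empty, a contradiction.

So the closure of $\mathcal C$ contains a code, and by local uniqueness $\mathcal C$ contains its continuation. Codes are isolated, so by step 3 there are finitely many. This proves (i).

{\it 5. The limit $\gamma\uparrow\gamma^*$ in the $2:3$-model.} If (ii) fails, one fixed code lies on an $\infty$-branch for a sequence $\gamma_k\uparrow\gamma^*$. Consider the triples $(\alpha,\gamma,\bu)$ with $\gamma^*/2\le\gamma\le\gamma^*$ and $\bu$ single-humped, with the symmetry of this code. Let $\mathcal N$ be their closure in $\mathbb R^2\times c_0$. It is locally compact by (P3). Let $\mathcal C^*$ be the component of the code in the slice $\gamma=\gamma^*$. Its points with $\alpha=0$ are ends of arcs, so it remains connected when they are removed.

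At $\gamma^*$ the front $K$ is an exact solution going from $0$ to $A$. By (P1) and the maximum principle in the left tail, one mode of $\mathcal C^*$ with $\alpha>0$ satisfies $u_n\le K_{n+L}$ for all $n$, for some $L>0$. As in step 2, this property is open and closed, so it holds for all modes of $\mathcal C^*$ with $\alpha>0$. For large $\alpha$ it gives
\begin{gather*}
\max u_n=u_0\le K_L\le a+CL\alpha^{-1/2}.
\end{gather*}
But at $\gamma^*$ we have $\max u_n\to A$ as $\alpha\to\infty$, by (P4). So $\alpha$ is bounded on $\mathcal C^*$. The bound by $K$ and the symmetry then give uniform decay, so $\mathcal C^*$ is compact.

Hence $\mathcal C^*$ has a relatively compact neighbourhood in $\mathcal N$ whose boundary misses the slice $\gamma=\gamma^*$, and therefore all nearby slices. For large $k$ the $\infty$-branch at $\gamma_k$ starts in this neighbourhood and cannot leave it. This is a contradiction. \epf

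\section{Conclusion}\label{S5}

For every $p:q$-model and every $0<\gamma<\gamma^*$ there are exactly two $\infty$-branches. They are joined by infinitely many nonsymmetric branches, located by (\ref{rungs}). The count covers all ILMs, including those with long codes and those with no code.

Some of the observations in \cite{AKA} remain unproved. When $A\le2a$, we have not shown that the two $\infty$-branches extend down to the ACL. The missing step is to exclude arbitrarily wide modes on them at bounded $\alpha$. We have proved infinite switching only for the $2:3$-model, and have not determined the order in which the codes occur. The tables of bifurcations at moderate $\alpha$ also remain numerical.

\appendix

\section{Singularities of the continuum soliton}\label{AA}

Here we prove Lemma \ref{L1}. Put $Q(w)=P(e^w)$ with $w=\xi+i\theta$. Let $\theta_0=\pi/(p-1)$, and let $\theta_1$ be the least $\theta\ge\theta_0$ with $\sin(q-1)\theta\ge0$.

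{\it 1. Zeros of $Q$.} For $\theta_0\le\theta<\theta_1$, the three terms of $Q$ have arguments $0$, $(p-1)(\theta-\theta_0)$ and $-(q-1)(\theta_1-\theta)$. These span an angle at most $(q-1)(\theta_1-\theta_0)<\pi$, so $Q\ne0$.

There are finitely many zeros $w_k$ with $0<\theta<\theta_0$. For such a zero, $E=b_1e^{(p-1)w_k}$ has $\im E>0$, and
\begin{gather}
\im Q(w_k+\sigma)=\im E\,\left(e^{(q-1)\sigma}-e^{(p-1)\sigma}\right),\qquad\sigma\in\mathbb R.\label{slit}
\end{gather}
So $w_k$ is simple and is the only zero on its horizontal line.

Let $\Omega$ be the strip $0<\theta<\theta_1$ with the slits $w_k+[0,\infty)$ removed. In $\Omega$ take $\arg Q\to0$ as $\xi\to-\infty$, and put
\begin{gather*}
X(w)=\int_{\log r_1}^wQ^{-1/2}\,dw.
\end{gather*}
Then $X-w$ is bounded for $\xi\le0$, and $X$ is bounded for $\xi\ge0$. The slits divide the right end of $\Omega$ into channels, and in each channel $X$ has a limit as $\xi\to+\infty$.

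{\it 2. Boundary values of $X$.} Along the real axis, $X$ runs in straight segments from $-\infty$ to $0$, then to $i\tau$, then to $x_-$.

By (\ref{slit}), $\arg Q\in(-\pi,0)$ on the ray to the left of $w_k$. Hence $\arg Q\in(0,\pi)$ on the lower edge of the slit, and $\arg Q\in(-2\pi,-\pi)$ on the upper edge. So $\im X$ strictly increases as we go left along the lower edge and then right along the upper edge.

On the line $\theta=\theta_1$ both nonconstant terms of $Q$ have nonnegative imaginary part. Either $\im Q>0$ on the whole line, or $Q$ is real there and has at most one zero, which is simple and is passed from below. In both cases $\arg Q\in[0,\pi]$, so $\im X$ does not decrease as we go left.

Traversing the boundary in this order, we find that $\im X\ge\tau$ on the slits and on the top line. In every channel except the lowest, the limit of $X$ has imaginary part greater than $\tau$.

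{\it 3. Continuation of $U$.} For $0<y<\tau$ we have $U(iy)\in(r_1,r_2)$ and $X(\log U(iy))=iy$. Continue $w=\log U$ along $x=iy-\sigma$, $\sigma\ge0$. It enters $\Omega$ and satisfies $X(w)=x$. By steps 1 and 2 it cannot reach the boundary or infinity at finite $\sigma$. So $U$ is holomorphic for $\re x<0$, $0<\im x<\tau$, and is $O(e^{\re x})$ at infinity.

As $x$ approaches a point of the top edge other than $x_-$, step 2 shows that $\xi$ stays bounded above. Then $U$ and $U'$ are bounded, and $U$ continues across that point by Cauchy's existence theorem. Near $x_-$ we invert
\begin{gather*}
x-x_-=\int_U^\infty\frac{du}{u\sqrt{P(u)}}=\beta b_2^{-1/2}U^{-1/\beta}\,(1+O(1/U)),
\end{gather*}
where the last factor is holomorphic in $1/U$. This gives the stated expansion, with $C_0^{q-1}=\beta^2/b_2=\beta(\beta+1)/\gamma$. The rest follows because $U$ is even and real. \epf

\section{Asymptotics of the Peierls--Nabarro force}\label{AB}

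Here we prove Proposition \ref{P}. In this appendix $f$ denotes the polynomial $-u+u^p-\gamma u^q$, and constants may depend on $T$. Put $\mu=\alpha h^2=(1+ht)^2$, and let $\Delta_h$ be the second difference quotient with step $h$. We often use the identity $\beta q=\beta+2$.

\subsection{A modified equation}

Fix a smooth even $\chi$ with $0\le\chi\le1$, equal to $1$ on $[-3\pi/2,3\pi/2]$ and compactly supported in $(-2\pi,2\pi)$. Put
\begin{gather*}
g(\eta)=\chi(\eta)\left(\frac1{4\sin^2(\eta/2)}-\frac1{\eta^2}\right),\\
m(\eta)=1-4\sin^2(\eta/2)\left(\eta^{-2}+g(\eta)\right)=(1-\chi(\eta))\left(1-\frac{4\sin^2(\eta/2)}{\eta^2}\right).
\end{gather*}
Both functions are nonnegative, and $g$ is smooth with compact support. With $D=-i\,d/dx$, we shall solve
\begin{gather}
\mu\varphi''+f(\varphi)=h^2\left(g(hD)f(\varphi)\right)''.\label{mod}
\end{gather}
The Fourier transform shows that a decaying solution of (\ref{mod}) has the lattice residual
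\begin{gather}
\rho:=\mu\Delta_h\varphi+f(\varphi)=m(hD)f(\varphi).\label{res}
\end{gather}

Let $d(x)$ be the minimum of $1$ and the distance from $x$ to the four singularities. Let $S$ be the strip $|\im x|\le\tau-Rh$, where $R\ge1$ and $Rh$ is small. On $S$ we have $d\ge Rh$. Let $Y_\nu$ be the space of even functions, continuous on $S$ and holomorphic inside, with finite norm
\begin{gather*}
|w|_\nu=\sup_S\,(1+|x|)^2d(x)^\nu|w(x)|.
\end{gather*}

\begin{lemma}\label{L5}
Put $V=U-htxU'$. For a fixed large $R$ and all small $h$, Eq.~(\ref{mod}) has a solution $\varphi=V+w$ with $|w|_{\beta+2}\le Ch^2$. It is holomorphic in $t$, and real for real $t$ and $x$.
\end{lemma}

\pf The constants in this proof do not depend on $R$ or $h$. The operators $g(hD)$ and $m(hD)$ have the form $w\mapsto\int w(x-h\sigma)\,d\kappa(\sigma)$, where $\kappa$ is a fixed measure on $\mathbb R$ with all absolute moments finite. Since $d(x)\le(1+|\sigma|)\,d(x-h\sigma)$ on $S$, they are uniformly bounded on $Y_\nu$.

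Next we invert $\mathcal L=d^2/dx^2+f'(U)$. Let $\zeta_1=U'$, and let $\zeta_2$ be the even solution of $\mathcal L\zeta=0$ with $\zeta_1\zeta_2'-\zeta_1'\zeta_2=1$. For $r\in Y_{\beta+4}$ put
\begin{gather*}
\mathcal L^{-1}r=\zeta_2\int_{-\infty}^x\zeta_1r-\zeta_1\int_0^x\zeta_2r.
\end{gather*}
This function is even. Outside fixed small discs around the singularities, we have $\zeta_1=O(e^{-|\re x|})$ and $\zeta_2=O(e^{|\re x|})$, and likewise for their derivatives. So there $\mathcal L^{-1}r$ and its derivative are bounded by $C(1+|x|)^{-2}|r|_{\beta+4}$.

In the disc around $x_\pm$ use the solutions
\begin{gather*}
\zeta_1=O(d^{-\beta-1}),\qquad \zeta_*=U'\int_{x_\pm}^x(U')^{-2}=O(d^{\beta+2}).
\end{gather*}
Let $x_1$ be the lowest point of the disc. Then $\mathcal L^{-1}r$ equals $\zeta_*\int_{x_1}^x\zeta_1r-\zeta_1\int_{x_1}^x\zeta_*r$ plus a combination of $\zeta_1,\zeta_*$ with coefficients $O(|r|_{\beta+4})$. Integrate vertically and then along a circle centred at $x_\pm$; this path stays in $S$. The two integrals are $O(d^{-2\beta-4})|r|_{\beta+4}$ and $O(d^{-1})|r|_{\beta+4}$. Hence $|\mathcal L^{-1}r|_{\beta+2}\le C|r|_{\beta+4}$.

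Equation (\ref{mod}) follows from the fixed point equation
\begin{gather*}
w=E(w)-\mathcal L^{-1}\left[N(w)+f'(U)E(w)\right],\\
E(w)=\mu^{-1}h^2g(hD)f(V+w),\qquad N(w)=V''+\mu^{-1}f(V+w)-f'(U)w.
\end{gather*}
On the ball $|w|_{\beta+2}\le Rh^2$ we have $|V+w-U|\le Chd^{-\beta-1}$ and $|V+w|\le Cd^{-\beta}$. At arguments of this size, $f'=O(d^{-2})$ and $f''=O(d^{\beta-2})$. So the maps $E:Y_{\beta+2}\to Y_{\beta+2}$ and $N:Y_{\beta+2}\to Y_{\beta+4}$ have Lipschitz constants at most $C/R$ on the ball.

Clearly $|E(0)|_{\beta+2}\le Ch^2$. Since $V''=-(1-2ht)f(U)+htxf'(U)U'$, the terms of order $1$ and $h$ in $N(0)$ cancel. Taylor's formula then gives $|N(0)|_{\beta+4}\le Ch^2$. For large $R$ the map is a contraction of the ball. It preserves holomorphy in $t$ and reality, and the lemma follows. \epf

From now on $R$ is fixed. Shifting the contour to $\im x=\pm0.9\tau$ bounds the Fourier transform of $f(\varphi)$ by $Ce^{-0.9\tau|k|}$. Since $m(hk)=0$ for $|k|\le3\pi/(2h)$, Eq.~(\ref{res}) gives
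\begin{gather}
\|\rho\|_{H^2(\mathbb R+iy)}\le Ce^{-5\pi\tau/(4h)},\qquad|y|\le h.\label{small}
\end{gather}

\subsection{Reduction to one equation}

Let $\Phi_s,Z_s,\rho_s,\rho'_s$ be the sequences of values of $\varphi,\varphi',\rho,\rho'$ at $x=h(n-s)$. Put $\langle v,w\rangle=h\sum v_nw_n$ and $\|v\|_2=\|v\|+\|\Delta_hv\|$. The latter norm controls the suprema of $v$ and of its first difference quotient, uniformly in $h$.

We claim that the operator
\begin{gather*}
(v,\lambda)\mapsto\left(\Delta_hv+f'(U(h\,\cdot))v-\lambda U'(h\,\cdot),\ \langle v,U'(h\,\cdot)\rangle\right)
\end{gather*}
has a uniformly bounded inverse for small $h$, with the norm $\|\cdot\|_2$ on $v$ and $\|\cdot\|$ on the image. It is Fredholm of index zero, so a lower bound suffices. Suppose that $h\to0$, $\|v\|_2+|\lambda|=1$, and the images tend to zero. Along a subsequence, the linear interpolants of $v$ converge weakly in $H^1$ and locally uniformly. The limit satisfies $\mathcal Lv=\lambda U'$ and $\int vU'=0$. Pairing with $U'$ gives $\lambda=0$, and then $v=0$. Thus $\|(1+f'(U))v\|\to0$, so $\|(\Delta_h-1)v\|\to0$ and $\|v\|_2\to0$. This contradiction proves the claim.

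Now consider the system
\begin{gather}
\mu\Delta_h(\Phi_s+v)+f(\Phi_s+v)=\lambda Z_s,\qquad\langle v,Z_s\rangle=0.\label{LS}
\end{gather}
After an integer shift of $s$, its linearization at zero is an $O(h)$ perturbation of the operator above. By the contraction principle, (\ref{LS}) has a unique solution in a ball of radius independent of $h$. The solution is holomorphic in $(s,t)$. The lattice norm of a function is bounded by a multiple of its $H^1$ norm, so (\ref{small}) gives
\begin{gather*}
\|v\|_2+|\lambda|+\|\rho_s\|+\|\rho_s'\|\le Ce^{-5\pi\tau/(4h)}.
\end{gather*}
Define $\bu(s,t)=\Phi_s+v$ and $\Lambda=\lambda\langle Z_s,Z_s\rangle$. Uniqueness gives the identities in (a), and shows that $\Lambda$ is odd and $1$-periodic in $s$.

Let $s,t$ be real and $\Lambda=0$. A negative minimum of $\bu$ would be small, so $f>0$ there, contradicting the equation. Hence $\bu\ge0$, and $\bu$ is a positive ILM by (P2). It is uniformly close to $U(h(\cdot-s))$, together with first difference quotients. So $\{n:u_n\ge a\}$ is an interval. The mode is concave on this interval and convex outside it, hence single-humped.

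Conversely, let a positive ILM satisfy $\|\bu-\Phi_{s_0}\|\le2\varepsilon$. For small $\varepsilon$ and a fixed small $\delta_1$, the derivative of $\langle\bu-\Phi_s,Z_s\rangle$ with respect to $hs$ exceeds $\frac12\int U'^2$ on $h|s-s_0|\le\delta_1$. So this function has exactly one zero there. The zero depends continuously on the data, and $h|s-s_0|\le C\varepsilon$. For $v=\bu-\Phi_s$ the equation gives $\|v\|_2\le C(\varepsilon+\|\rho_s\|)$. Thus $(v,0)$ is the solution of (\ref{LS}). This proves (b).

If $\bu(s,t)=\bu(s',t)$, then $\|\Phi_s-\Phi_{s'}\|$ is small, so $h|s-s'|$ is small. Uniqueness of the zero gives $s=s'$, which completes (a).

For $s=0,1/2$ the sequence $Z_s$ is antisymmetric. A symmetric kernel vector $v$ would give a kernel vector $(v,0)$ of the linearization of (\ref{LS}), which is invertible. This proves (c).

Finally, pair (\ref{LS}) with $Z_s$ and use $(\mu\Delta_h+f'(\Phi_s))Z_s=\rho'_s$. We obtain
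\begin{gather*}
\Lambda=\langle\rho_s,Z_s\rangle+\langle v,\rho'_s\rangle+O(\|v\|_2^2).
\end{gather*}
The function $\rho\varphi'$ is odd, so Poisson summation gives
\begin{gather*}
\langle\rho_s,Z_s\rangle=2i\sum_{j\ge1}I_j\sin2\pi js,\qquad I_j=\int_{\mathbb R}\rho\,\varphi'\,e^{2\pi ijx/h}\,dx=O(e^{-1.8\pi\tau j/h}).
\end{gather*}
Consequently
\begin{gather}
\Lambda=\sin(2\pi s)\left[2iI_1(t)+O(e^{-5\pi\tau/(2h)})\right].\label{first}
\end{gather}
Here the error could be divided by $\sin2\pi s$ because it is odd and periodic. The quotient is holomorphic, and the maximum principle bounds it by its values on $|\im s|=1$.

\subsection{The inner limit}

It remains to evaluate $I_1$. Put
\begin{gather*}
y_h(z)=C_0^{-1}e^{\pm i\pi\beta/2}\,h^\beta\,\varphi\left(x_\pm(1+ht)+hz\right),\qquad\im z\le-R_1,
\end{gather*}
where $R_1=2R+2T|x_+|$. Take any sequence $h\to0$, $t\to t_0$. By Lemma \ref{L1}, the contribution of $V$ to $y_h$ tends to
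\begin{gather*}
\left(1-t_0x_\pm\,d/dz\right)\left(i(z+t_0x_\pm)\right)^{-\beta}=(iz)^{-\beta}+O(|z|^{-\beta-2}).
\end{gather*}
By Lemma \ref{L5}, the contribution of $w$ is $O(|z|^{-\beta-2})$. By Montel's theorem, a subsequence of $y_h$ converges locally uniformly to some $y=(iz)^{-\beta}+O(|z|^{-\beta-2})$.

The function $h^{\beta+2}f(\varphi)$ is uniformly bounded on $S$. In the variable $z$ it converges to $\beta(\beta+1)C_0e^{\mp i\pi\beta/2}y^q$. So we may pass to the limit in (\ref{mod}):
\begin{gather}
y''+\beta(\beta+1)y^q=\beta(\beta+1)\left(g(D)y^q\right)''.\label{inner}
\end{gather}

The integral $(2\pi)^{-1}\int_{\im z=-\sigma}(y-(iz)^{-\beta})e^{i\eta z}dz$ is continuous in $\eta$, independent of $\sigma\ge R_1$, and bounded by $Ce^{\eta\sigma}\sigma^{-\beta-1}$. So it vanishes for $\eta\le0$ and is $O(\eta^{\beta+1})$ as $\eta\downarrow0$. Therefore, for $\im z<-R_1$,
\begin{gather*}
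y(z)=\int_0^\infty B(\eta)e^{-i\eta z}d\eta,\qquad B(\eta)=\frac{\eta^{\beta-1}}{\Gamma(\beta)}+O(\eta^{\beta+1})\quad(\eta\downarrow0).
\end{gather*}
Equation (\ref{inner}) becomes
\begin{gather}
B=\beta(\beta+1)\left(\eta^{-2}+g(\eta)\right)B^{*q},\label{borel}
\end{gather}
where $B^{*q}$ is the $q$-fold convolution on $(0,\infty)$.

{\it The solution with this behaviour at zero is unique.} For two such solutions put $M=\sup_{(0,\eta_0)}\eta^{-\beta-1}|B-\tilde B|$. A convolution of $q-1$ factors $B$ or $\tilde B$ equals $\eta(1+O(\eta^2))$, since $\beta(q-1)=2$. Hence
\begin{gather*}
M\le(1+C\eta_0^2)\frac{q\beta(\beta+1)}{(\beta+2)(\beta+3)}\,M=(1+C\eta_0^2)\frac{\beta+1}{\beta+3}\,M.
\end{gather*}
So $M=0$ for small $\eta_0$, and Gronwall's inequality gives $B=\tilde B$ everywhere. It follows that $y$ does not depend on the sign, on $t_0$ or on the subsequence. Thus the convergence is uniform in $t$.

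{\it The solution is positive.} It is real by uniqueness, and it is positive near $0$. At a first zero, the right side of (\ref{borel}) would be positive.

Now move the contour in $I_1$ to $\im x=\tau-2R_1h$. On this line, (\ref{res}), Lemma \ref{L5} and Cauchy's estimate for $w'$ give
\begin{gather*}
|\rho\varphi'|\le Cd^{-2\beta-3}(1+|x|)^{-4}.
\end{gather*}
On each half-line $\pm\re x>0$ pass to the variable $z$. By dominated convergence,
\begin{gather*}
I_1=\beta(\beta+1)C_0^2\,h^{-2\beta-2}\sum_\pm e^{2\pi ix_\pm\sqrt\alpha\,\mp\, i\pi\beta}\left[\int_{\im z=-2R_1}\left(m(D)y^q\right)y'\,e^{2\pi iz}dz+o(1)\right].
\end{gather*}
By the convolution theorem, the integral equals $-2\pi iJ$, where
\begin{gather*}
J=\int_0^{2\pi}m(\eta)\,B^{*q}(\eta)\,(2\pi-\eta)\,B(2\pi-\eta)\,d\eta.
\end{gather*}
We have $J>0$, because $B>0$, $m\ge0$, and $m>0$ near $2\pi$. Since $h\sqrt\alpha\to1$, we conclude that
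\begin{gather*}
2iI_1=\Theta\,\alpha^{\beta+1}e^{-2\pi\tau\sqrt\alpha}\left[\cos(2\pi\ell\sqrt\alpha-\pi\beta)+o(1)\right],\qquad\Theta=8\pi\beta(\beta+1)C_0^2J>0.
\end{gather*}
Together with (\ref{first}), this proves (d). \epf

\end{document}
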